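\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Summability of greedy Fourier series]{Summability methods for the greedy algorithm in Fourier analysis}
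\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"orner showed that a Fourier series may diverge almost everywhere when its terms are taken in decreasing order of size. We prove that a summability method repairs this. There is one sequence $(n_k)$ such that, for every compact abelian group and every $f\in L_2$, the greedy sums of order $n_k$ converge to $f$ almost everywhere and satisfy a maximal inequality. This yields a Fej\'er--Lebesgue theorem for the greedy algorithm, with a fixed sequence of positive weights. The classical methods do not suffice: on every infinite compact abelian group there is a continuous function for which the Ces\`aro, de la Vall\'ee-Poussin and Abel means of the greedy sums, and also the soft thresholding sums, are unbounded almost everywhere. On the circle, some row-finite regular method sums the greedy algorithm on all of $L_p$ almost everywhere if and only if $p\ge2$, and in norm if and only if $p=2$.
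\end{abstract}

\maketitle

\section{Introduction}

The \emph{Thresholding Greedy Algorithm} (TGA) approximates a vector $f$ by the sum $G_m(f)$ of the $m$ terms of its expansion whose coefficients are largest in modulus. Its study for general bases goes back to S.~V.~Konyagin and V.~N.~Temlyakov \cite{KT}. P.~Wojtaszczyk \cite{Wo} proved that $G_m(f)\to f$ in norm for all $f$ exactly when the greedy sums are uniformly bounded, that is, when the basis is quasi-greedy. When the algorithm diverges, one may still hope to recover $f$ by averaging, as Fej\'er did for Fourier series. This programme was proposed by M.~Berasategui, P.~M.~Bern\'a, S.~J.~Dilworth and D.~Kutzarova \cite{BBDK}. They studied the norm convergence of the Ces\`aro and de la Vall\'ee-Poussin means
\begin{equation}\label{eq:means}
\frac1n\sum_{m=1}^{n}G_m(f)\qquad\text{and}\qquad \frac1n\sum_{m=n+1}^{2n}G_m(f),
\end{equation}
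and related it to convergence through subsequences, a notion due to T.~Oikhberg \cite{O}.

The classical example of a divergent greedy algorithm is the trigonometric system. Answering a question of L.~Carleson and R.~Coifman, T.~W.~K\"orner constructed a function in $L_2$ \cite{K96}, and later a continuous function \cite{K99}, whose greedy sums diverge almost everywhere. M.~Nielsen \cite{N} recently obtained such a continuous function on every infinite compact abelian group. Wavelet expansions, in contrast, converge almost everywhere under both hard and soft thresholding, by a theorem of T.~Tao \cite{Tao}; see \cite{BFOT} for a general theory of such maximal inequalities. For $p\ne2$, the trigonometric greedy sums can also diverge in the norm of $L_p$ \cite{T,CF}, even along a prescribed subsequence \cite{O}.

Can a summability method restore the convergence of greedy Fourier series? We show that one can, and that it has to be much stronger than the classical ones. Let $\bn=(n_k)_{k\in\NN}$ be a strictly increasing sequence of positive integers. Our main results are the following.
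\begin{itemize}
\item If the number of terms of $\bn$ in $[N,2^N)$ is bounded in $N$, then
\[
\Big\Vert\sup_k|G_{n_k}(f)|\Big\Vert_2\le C\Vert f\Vert_2\qquad\text{and}\qquad G_{n_k}(f)\to f\ \text{ a.e.}
\]
for every $f\in L_2$ of every compact abelian group (Theorem~\ref{thm:main}). Hence fixed weighted averages of all the greedy sums converge almost everywhere (Theorem~\ref{thm:fejer}).
\item If $\bn$ is lacunary and the number of its terms in $[N,N^2]$ is unbounded, then $G_{n_k}(f)$ diverges almost everywhere for some continuous $f$. The same happens with the means \eqref{eq:means}, with Abel means and with soft thresholding (Theorem~\ref{thm:div}).
\item On the circle, no row-finite regular method works in measure for $p<2$, or in norm for $p\ne2$ (Theorem~\ref{thm:Lp}).
\end{itemize}
As far as we know, the first result is the first almost everywhere convergence theorem for greedy Fourier series that holds on all of $L_2$. It is special to the greedy ordering, since no sequence $\bn$ works for all rearrangements (Remark~\ref{rem:order}). Its proof rests on the fact that greedy sums of very different orders behave like a martingale. A nonlinear function of the first $n$ terms is close to a polynomial whose absolute coefficient sum is bounded in terms of $n$ alone, while much later terms have tiny coefficients. We do not close the gap between the scales $N^2$ and $2^N$. In particular, the case of logarithmic means remains open.

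The paper is organized as follows. Section~\ref{main} fixes the notation, and Section~\ref{tech} collects the auxiliary lemmas. Section~\ref{subsequences} contains the convergence theorems and Section~\ref{divergence} the divergence theorem for continuous functions. Section~\ref{Lp} treats the exponents $p\neq 2$, and Section~\ref{open} lists some open questions.

\section{Main definitions and notation}\label{main}

Throughout, $\KK$ is an infinite compact abelian Hausdorff group, $\mu$ is its Haar probability measure and $\Gamma$ is its group of characters. Functions are complex-valued, and $\Vert\cdot\Vert_p$ is the norm of $L_p=L_p(\KK,\mu)$. On the circle $\TT=\RR/\ZZ$ we write $e_n(x)=e^{2\pi inx}$.

\subsection{Coefficients}
For $f\in L_1$ and a finite set $E\subset\Gamma$ we put
\[
\spec(f)=\{\gamma\in\Gamma:\widehat f(\gamma)\ne0\},\qquad
\Vert f\Vert_{\ell_p}=\Vert\widehat f\,\Vert_{\ell_p(\Gamma)},\qquad
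P_E(f)=\sum_{\gamma\in E}\widehat f(\gamma)\gamma .
\]
The same notation is used on finite abelian groups, with the uniform probability. A \emph{polynomial} is a finite linear combination of characters. Polynomials satisfy $\Vert u\Vert_\infty\le\Vert u\Vert_{\ell_1}$, $\Vert uv\Vert_{\ell_1}\le\Vert u\Vert_{\ell_1}\Vert v\Vert_{\ell_1}$ and $\Vert\re u\Vert_{\ell_p}\le\Vert u\Vert_{\ell_p}$.

\subsection{The TGA and thresholding}
A \emph{greedy ordering} for $f\in L_1$ is a sequence $(\gamma_j)_{j\in\NN}$ of distinct characters such that $|\widehat f(\gamma_j)|\ge|\widehat f(\gamma)|$ for all $j$ and all $\gamma\notin\{\gamma_1,\dots,\gamma_j\}$. The corresponding \emph{greedy sums} are
\[
G_0(f)=0,\qquad G_m(f)=\sum_{j=1}^m\widehat f(\gamma_j)\gamma_j .
\]
Unless otherwise stated, our results hold for every greedy ordering. Note that $(\gamma_{m+j})_{j\in\NN}$ is a greedy ordering for $f-G_m(f)$. If $f\in L_2$, then $G_m(f)\to f$ in $L_2$, and
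\begin{equation}\label{eq:basic}
\Vert G_m(f)\Vert_{\ell_1}\le m^{1/2}\Vert f\Vert_2,\qquad |\widehat f(\gamma_m)|\le m^{-1/2}\Vert f\Vert_2 .
\end{equation}

A \emph{thresholding rule} is a family of maps $\eta_\lambda:\CC\to\CC$, $\lambda>0$, such that $\eta_\lambda(z)=0$ for $|z|\le\lambda$ and $|\eta_\lambda(z)-z|\le\lambda$ for all $z$. We write
\[
T_\lambda(f)=\sum_{\gamma\in\Gamma}\eta_\lambda\big(\widehat f(\gamma)\big)\gamma .
\]
\emph{Hard} and \emph{soft} thresholding are given, for $|z|>\lambda$, by $\eta_\lambda(z)=z$ and $\eta_\lambda(z)=z-\lambda z/|z|$, respectively.

\subsection{Summability methods}
A \emph{regular method} is a real matrix $A=(\alpha_{i,m})_{i,m\in\NN}$ such that
\[
\Vert A\Vert:=\sup_i\sum_m|\alpha_{i,m}|<\infty,\qquad \lim_i\alpha_{i,m}=0\quad\forall m\in\NN,\qquad \lim_i\sum_m\alpha_{i,m}=1 .
\]
It is \emph{row-finite} if each row has finitely many nonzero entries. The means
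\[
A_i(f)=\sum_m\alpha_{i,m}G_m(f)
\]
are defined for $f\in L_1$ if $A$ is row-finite. They are defined for $f\in L_2$ and any $A$, since the series then converges absolutely in $L_2$ and almost everywhere.

A strictly increasing sequence $\bn=(n_k)$ in $\NN$ gives the method $A_i=G_{n_i}$. We call $\bn$ \emph{lacunary} if $\inf_k n_{k+1}/n_k>1$. Positive weights $(w_m)$ with $W(n):=\sum_{m\le n}w_m\to\infty$ give the \emph{weighted means} $W(n)^{-1}\sum_{m\le n}w_mG_m(f)$.

\begin{defi}\label{def:crowded}
Let $A$ be a regular method and $\delta>0$. An interval $[a,b]$ with endpoints in $\NN$ is a \emph{$\delta$-window} if, for some $i$,
\begin{equation}\label{eq:window}
\Big|1-\sum_{m\in[a,b]}\alpha_{i,m}\Big|+\sum_{m\notin[a,b]}|\alpha_{i,m}|\le\delta .
\end{equation}
We say that $A$ is \emph{crowded} if for all $K,R\in\NN$ and $\delta>0$ there are $\delta$-windows $[a_1,b_1],\dots,[a_K,b_K]$ with
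\[
a_1\ge R,\qquad a_{k+1}\ge Rb_k\quad(1\le k<K),\qquad a_K\le a_1^2 .
\]
\end{defi}

\begin{remark}\label{rem:crowded}
The following methods are crowded.
\begin{enumerate}[\rm (a)]
\item The method given by a lacunary sequence with $\sup_N|\bn\cap[N,N^2]|=\infty$. Indeed, choose $t$ with $n_{k+t}\ge Rn_k$ for all $k$, and take every $t$-th term of $\bn$ in a suitable interval $[N,N^2]$ with $N\ge R$.
\item Any method such that, for all $\delta,\epsilon>0$ and all large $n$, the interval $[n,n^{1+\epsilon}]$ contains a $\delta$-window. Indeed, choose $\epsilon$ with $(1+\epsilon)^{2K}\le2$, and apply the hypothesis to $n=N^{(1+\epsilon)^{2k}}$ for $0\le k<K$, with $N$ large.
\end{enumerate}
Case (b) covers the means \eqref{eq:means} and the Abel means, given by $\alpha_{i,m}=(1-r_i)r_i^{m-1}$ with $r_i=i/(i+1)$: all three have $\delta$-windows in $[n,cn]$ for large $n$, with $c=c(\delta)$. It also covers the weighted means with $W(n^{1+\epsilon})/W(n)\to\infty$ for every $\epsilon>0$, for instance when $W(n)\sim\exp((\log\log n)^2)$.
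\end{remark}

\section{Some technical results}\label{tech}

The first two lemmas are used for convergence and the remaining three for divergence. We begin by showing that a function with small coefficients is almost orthogonal to a maximum of polynomials. Polynomial approximation is used in this way in the transference principle of Green and Tao \cite{GT}; see also \cite{Go}.

\begin{lemma}\label{lem:bernstein}
Let $R>0$, let $u_1,\dots,u_j$ be real-valued polynomials with $\Vert u_i\Vert_{\ell_1}\le R$, and let $M=\max(0,u_1,\dots,u_j)$. Then, for all $L\in\NN$ and $v\in L_2$,
\[
\Big|\int_\KK Mv\,d\mu\Big|\le R\sqrt{j/L}\,\Vert v\Vert_2+R\,2^{jL}\Vert v\Vert_{\ell_\infty}.
\]
\end{lemma}

\begin{proof}
Put $p_i=(1+u_i/R)/2$ and $q_i=(1-u_i/R)/2$. These polynomials take values in $[0,1]$, and $\Vert p_i\Vert_{\ell_1},\Vert q_i\Vert_{\ell_1}\le1$. Let $x_l=R(2l/L-1)$ for $0\le l\le L$, and consider the Bernstein polynomial
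\[
B=\sum_{0\le l_1,\dots,l_j\le L}\max(0,x_{l_1},\dots,x_{l_j})\prod_{i=1}^j\binom{L}{l_i}p_i^{\,l_i}q_i^{\,L-l_i}.
\]
Since $\Vert\cdot\Vert_{\ell_1}$ is submultiplicative, $\Vert B\Vert_{\ell_1}\le R\,2^{jL}$. Thus $|\int Bv\,d\mu|\le R\,2^{jL}\Vert v\Vert_{\ell_\infty}$.

For a fixed $z\in\KK$ we have $B(z)=\EE\max(0,X_1,\dots,X_j)$, where $X_i=x_{l_i}$ and the $l_i$ are independent binomial variables with parameters $L$ and $p_i(z)$. The variable $X_i$ has mean $u_i(z)$ and variance at most $R^2/L$. Hence
\[
|B(z)-M(z)|\le\EE\max_i|X_i-u_i(z)|\le R\sqrt{j/L},
\]
and the lemma follows.
\end{proof}

Next we recall, with its proof, a pathwise form of Doob's inequality from \cite{ABPST}.

\begin{lemma}\label{lem:doob}
Let $s_0=0,s_1,\dots,s_J$ be real numbers and $M_j=\max(s_0,\dots,s_j)$. Then
\[
M_J^2\le4s_J^2-4\sum_{j=1}^{J}M_{j-1}(s_j-s_{j-1}).
\]
\end{lemma}

\begin{proof}
If $M_j\ne M_{j-1}$, then $s_j=M_j$. So $s_j(M_j-M_{j-1})\ge(M_j^2-M_{j-1}^2)/2$ for all $j$. Summation by parts gives
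\[
\sum_{j=1}^JM_{j-1}(s_j-s_{j-1})=M_Js_J-\sum_{j=1}^Js_j(M_j-M_{j-1})\le M_Js_J-\frac{M_J^2}{2}\le s_J^2-\frac{M_J^2}{4}.\qedhere
\]
\end{proof}

The following lemma gives a condition under which the TGA stays close to one polynomial for a long time.

\begin{lemma}\label{lem:plateau}
Let $0<\delta<1$, $1\le a\le b$ and $f=u+v\in L_2$, where
\[
|\spec(u)|\le\delta^2a\qquad\text{and}\qquad\Vert v\Vert_{\ell_4}\le\delta b^{-1/4}.
\]
Then $\Vert G_m(f)-u\Vert_2\le3\delta$ for all $m\in[a,b]$. Moreover, $\Vert T_\lambda(f)-u\Vert_2\le4\delta$ for $\lambda=b^{-1/2}$ and every thresholding rule.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\Vert P_E(v)\Vert_2\le\delta$ whenever $|E|\le b$. Let $S=\spec(u)$ and $\Lambda=\{\gamma_1,\dots,\gamma_m\}$. Then
\[
G_m(f)-u=P_\Lambda(v)+P_{S\setminus\Lambda}(v)-P_{S\setminus\Lambda}(f).
\]
Since $|S\setminus\Lambda|\le|\Lambda\setminus S|$ and the ordering is greedy,
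\[
\Vert P_{S\setminus\Lambda}(f)\Vert_2\le\Vert P_{\Lambda\setminus S}(f)\Vert_2=\Vert P_{\Lambda\setminus S}(v)\Vert_2\le\delta .
\]
This proves the first assertion.

For the second one, note that $|\eta_\lambda(z)|\le2|z|^2/\lambda$ for all $z$. So the coefficients of $T_\lambda(f)-u$ outside $S$ have $\ell_2$-norm at most $2\Vert v\Vert_{\ell_4}^2/\lambda\le2\delta^2$. Those on $S$ are bounded by $\lambda+|\widehat v|$, so their $\ell_2$-norm is at most $\lambda|S|^{1/2}+\delta\le2\delta$.
\end{proof}

We also need a bounded function with a badly behaved rearrangement. The construction is the rearranged Haar system of Ul'yanov and Olevski\u{\i} (see \cite{Ol}), written with one independent variable for each Haar function.

\begin{lemma}\label{lem:tree}
Given $M,\epsilon>0$, there is $D\in\NN$ with the following property. If $H$ is a product of $D$ groups of prime order and $K=|H|$, then there are $P:H\to[-1,1]$ and an enumeration $\chi_1,\dots,\chi_K$ of the characters of $H$ such that
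\[
\max_{k\le K}\Big|\sum_{j=1}^k\widehat P(\chi_j)\chi_j\Big|\ge M
\]
outside a set of measure at most $\epsilon$.
\end{lemma}

\begin{proof}
Choose $d\ge128/\epsilon$ so large that $d\ge8M(\lambda+1)$, where $\lambda=\sqrt{2d/\epsilon}$, and let $D=2^d-1$. Index the factors $H_I$ of $H$ by the binary words $I$ of length $|I|<d$, and regard each of them as a group of roots of unity. For $z=(z_I)\in H$ put $r_I(z)=\re z_I$. Then $|r_I|\le1$, $\EE r_I=0$ and $\EE r_I^2\ge1/2$.

Each $z$ determines a path. Let $I_0$ be the empty word. For $0\le t<d$, put $\xi_t=r_{I_t}(z)$, and let $I_{t+1}=I_t1$ if $\xi_t>0$ and $I_{t+1}=I_t0$ otherwise. If $\cF_t$ is the $\sigma$-algebra generated by the $z_I$ with $|I|<t$, then
\[
\EE(\xi_t\mid\cF_t)=0,\qquad \EE(\xi_t^+\mid\cF_t)=\tfrac12\EE(|\xi_t|\mid\cF_t)\ge\tfrac14 .
\]
Let $\tau$ be the least $t\le d$ with $|\xi_0+\dots+\xi_{t-1}|>\lambda$, and $\tau=d$ if there is none. By Kolmogorov's maximal inequality for martingales, the set $\{\tau<d\}$ has measure at most $d/\lambda^2=\epsilon/2$. By Chebyshev's inequality, applied to the sum of the martingale differences $\xi_t^+-\EE(\xi_t^+\mid\cF_t)$, the set $\{\sum_{t<d}\xi_t^+<d/8\}$ has measure at most $64/d\le\epsilon/2$. So, outside a set of measure at most $\epsilon$,
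\begin{equation}\label{eq:gain}
\sum_{t<\tau}\xi_t^+\ge d/8\ge M(\lambda+1).
\end{equation}

For a word $I$ of length $t<d$, let $h_I$ be the product of $r_I$ and the indicator of the set $\{I_t=I,\ t<\tau\}$. Define
\[
P=\frac1{\lambda+1}\sum_Ih_I=\frac1{\lambda+1}\sum_{t<\tau}\xi_t ,
\]
so that $|P|\le1$. The indicator depends only on the coordinates indexed by proper prefixes of $I$. Hence each character in $\spec(h_I)$ is nontrivial on $H_I$, and trivial on $H_J$ unless $J$ is a prefix of $I$. It follows that the sets $\spec(h_I)$ are pairwise disjoint.

Associate dyadic intervals with words, starting from $[0,1)$, so that $I0$ and $I1$ correspond to the left and right halves of the interval of $I$. Order the words by the midpoints of their intervals. Enumerate the sets $\spec(h_I)$ in this order, and put the remaining characters last.

Given $z$, the words of length less than $d$ whose midpoint lies to the left of the midpoint of $I_d$ form an initial segment. The word $I_t$ belongs to it if and only if $\xi_t>0$, and $h_I(z)=0$ for $I$ off the path. The corresponding partial sum of $P$ at $z$ is therefore $(\lambda+1)^{-1}\sum_{t<\tau}\xi_t^+$, and \eqref{eq:gain} completes the proof.
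\end{proof}

\begin{lemma}\label{lem:random}
For any finite abelian groups $H$ and $Y$, there is a map $\theta:Y\to H$ such that $\Vert\chi\circ\theta\Vert_{\ell_4}^4\le3|H|/|Y|$ for every nontrivial character $\chi$ of $H$.
\end{lemma}

\begin{proof}
Choose the values $\theta(y)$ independently and uniformly in $H$. For $\phi=\chi\circ\theta$ we have
\[
\Vert\phi\Vert_{\ell_4}^4=|Y|^{-3}\sum_{y_1+y_2=y_3+y_4}\phi(y_1)\phi(y_2)\overline{\phi(y_3)\phi(y_4)} .
\]
If $\chi$ is nontrivial, a term has mean zero unless the four points split into two pairs of equal points. This happens for at most $3|Y|^2$ terms. So the sum of $\Vert\chi\circ\theta\Vert_{\ell_4}^4$ over all nontrivial $\chi$ has mean at most $3|H|/|Y|$.
\end{proof}

\section{Convergence through subsequences and weighted means}\label{subsequences}

In this section we prove the positive results. The main step is a maximal inequality for very sparse sequences.

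\begin{proposition}\label{prop:max}
There is an absolute constant $C$ such that, if $n_{k+1}\ge2^{n_k}$ for all $k\in\NN$, then
\[
\Big\Vert\sup_k|G_{n_k}(f)|\Big\Vert_2\le C\Vert f\Vert_2\qquad\forall f\in L_2 .
\]
\end{proposition}

\begin{proof}
Assume that $\Vert f\Vert_2=1$. Put $n_0=0$ and $D_k=G_{n_k}(f)-G_{n_{k-1}}(f)$. Fix $r\in\{1,2,3\}$ and $\zeta\in\{\pm1,\pm i\}$. For $j\in\NN$ let $k(j)=3(j-1)+r$ and
\[
N_j=n_{k(j)},\qquad d_j=\re\big(\zeta D_{k(j)}\big),\qquad s_j=d_1+\dots+d_j,\qquad M_j=\max(0,s_1,\dots,s_j).
\]
Since the $D_k$ are orthogonal, $\Vert s_j\Vert_2\le1$ and $\sum_j\Vert d_j\Vert_2^2\le1$. By \eqref{eq:basic},
\[
\max_{l\le j}\Vert s_l\Vert_{\ell_1}\le N_j^{1/2},\qquad
\Vert d_{j+1}\Vert_{\ell_\infty}\le n_{k(j)+2}^{-1/2}\le2^{-2^{N_j-1}} .
\]
Apply Lemma~\ref{lem:bernstein} with $R=N_j^{1/2}$ and $L=N_j^4$. As $j\le N_j$, we obtain
\[
\Big|\int_\KK M_jd_{j+1}\,d\mu\Big|\le\frac{\Vert d_{j+1}\Vert_2}{j}+N_j^{1/2}\,2^{N_j^5-2^{N_j-1}} .
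\]
The $N_j$ are distinct. So, by the Cauchy--Schwarz inequality,
\[
\sum_{j=1}^\infty\Big|\int_\KK M_jd_{j+1}\,d\mu\Big|\le\frac{\pi}{\sqrt6}+\sum_{N=1}^\infty N^{1/2}\,2^{N^5-2^{N-1}}=:C_0<\infty .
\]
Integrating the inequality of Lemma~\ref{lem:doob}, where $M_0=0$, gives $\Vert M_J\Vert_2^2\le4+4C_0$ for all $J$. By monotone convergence, $M^{r,\zeta}:=\sup_jM_j$ satisfies the same bound.

Finally, $|z|\le\sum_\zeta\max(0,\re(\zeta z))$ for $z\in\CC$. Splitting $G_{n_k}(f)=D_1+\dots+D_k$ according to the residue of the index modulo $3$, we get
\[
\sup_k|G_{n_k}(f)|\le\sum_{r,\zeta}M^{r,\zeta}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $\bn$ be a strictly increasing sequence in $\NN$ with $r:=\sup_{N\in\NN}|\bn\cap[N,2^N)|<\infty$. Then, for every $f\in L_2(\KK)$,
\[
\Big\Vert\sup_k|G_{n_k}(f)|\Big\Vert_2\le C\sqrt r\,\Vert f\Vert_2
\qquad\text{and}\qquad
\lim_{k\to\infty}G_{n_k}(f)=f\quad\text{almost everywhere},
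\]
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
We have $n_{k+r}\ge2^{n_k}$ for all $k$, so $\bn$ is a union of $r$ sequences as in Proposition~\ref{prop:max}. This gives the maximal inequality, and it reduces the second assertion to the case $n_{k+1}\ge2^{n_k}$.

In that case, fix $l\in\NN$. Since $2^{a+b}-b\ge2^a$ for $a,b\in\NN$, the sequence $n_k'=n_{l+k}-n_l$ also satisfies $n'_{k+1}\ge2^{n'_k}$. Apply Proposition~\ref{prop:max} to this sequence and to $f-G_{n_l}(f)$, with the shifted greedy ordering. We obtain
\[
\Big\Vert\sup_{k>l}|G_{n_k}(f)-G_{n_l}(f)|\Big\Vert_2\le C\Vert f-G_{n_l}(f)\Vert_2 .
\]
Therefore $\Vert\limsup_k|G_{n_k}(f)-f|\,\Vert_2\le(C+1)\Vert f-G_{n_l}(f)\Vert_2$, which tends to $0$ as $l\to\infty$.
\end{proof}

From now on, let $t_1=1$ and $t_{k+1}=2^{t_k}$. Theorem~\ref{thm:main} applies to $(t_k)$. We pass from this sequence to averages of all the greedy sums by a classical argument of Kaczmarz and Zygmund (see \cite{KS}). The result is a Fej\'er--Lebesgue theorem for the TGA, in the form of strong summability.

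\begin{thm}\label{thm:fejer}
Let $(w_m)$ be positive weights such that $W(n)\to\infty$ and $W(2^n)\le bW(n)$ for some $b$ and all $n\in\NN$. Then, for every $f\in L_2(\KK)$,
\[
\lim_{n\to\infty}\frac1{W(n)}\sum_{m=1}^nw_m|G_m(f)-f|^2=0\quad\text{almost everywhere}.
\]
In particular, the weighted means of the greedy sums converge to $f$ almost everywhere.
\end{thm}

For example, one can take $W(t_k)=2^k$, with $W$ affine on the integers between $t_k$ and $t_{k+1}$.

\begin{proof}
For $t_k\le m<t_{k+1}$ put $\Delta_m=G_m(f)-G_{t_k}(f)$. Then $\Vert\Delta_m\Vert_2\le\Vert G_{t_{k+1}}(f)-G_{t_k}(f)\Vert_2$, and so
\[
\int_\KK\sum_{m=1}^\infty\frac{w_m}{W(m)}|\Delta_m|^2\,d\mu
\le\sum_{k=1}^\infty\frac{W(t_{k+1})}{W(t_k)}\Vert G_{t_{k+1}}(f)-G_{t_k}(f)\Vert_2^2\le b\Vert f\Vert_2^2 .
\]
By Kronecker's lemma, $W(n)^{-1}\sum_{m\le n}w_m|\Delta_m|^2\to0$ almost everywhere. On the other hand, $G_m(f)-\Delta_m\to f$ almost everywhere, by Theorem~\ref{thm:main}. These two facts give the result.
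\end{proof}

\begin{cor}\label{cor:threshold}
For every thresholding rule and every $f\in L_2(\KK)$, we have $T_{1/t_k}(f)\to f$ almost everywhere.
\end{cor}

\begin{proof}
Consider the coefficient of $T_{1/t_k}(f)-G_{t_k}(f)$ at $\gamma_j$. If $j\le t_k$, its modulus is at most $1/t_k$. If $j>t_k$, its modulus is at most $2|\widehat f(\gamma_j)|$, and by \eqref{eq:basic} it vanishes unless $j\le t_k^2\Vert f\Vert_2^2$. Hence, for large $k$,
\[
\Vert T_{1/t_k}(f)-G_{t_k}(f)\Vert_2^2\le t_k^{-1}+4\Vert G_{t_{k+1}}(f)-G_{t_k}(f)\Vert_2^2 .
\]
The right-hand side is summable in $k$. So the differences tend to $0$ almost everywhere, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:order}
The greedy ordering is essential in Theorem~\ref{thm:main}. Take $g\in L_2(\TT)$ with a rearranged Fourier series that diverges almost everywhere, and let $f(x)=g(2x)$. The odd coefficients of $f$ vanish. Given any $\bn$ with $n_{k+1}-n_k\ge2$, we can insert these zero terms so that the $n_k$-th partial sum of the new series is the $k$-th partial sum of the divergent one.
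\end{remark}

\section{Ces\`aro means, de la Vall\'ee-Poussin means, and continuous functions}\label{divergence}

We now show that no crowded method can replace those of Section~\ref{subsequences}. As in K\"orner's work \cite{K96}, we impose a bad rearrangement through the sizes of the coefficients. For summability we need more: each term of the rearranged series must be replaced by a block of prescribed length, and the lengths must be far apart. The next proposition achieves this without changing the sup norm.

\begin{proposition}\label{prop:blocks}
Given $M>0$ and $0<\epsilon<1$, there are $K\in\NN$ and $Q\ge1$ with the following property. Whenever
\[
Q\le N_1\le N_2\le\dots\le N_K\le N_1^{1+1/K},
\]
there are polynomials $F_1,\dots,F_K$ on $\KK$ such that:
\begin{enumerate}[\rm (a)]
\item $\Vert F_1+\dots+F_K\Vert_\infty\le1$;
\item $|\spec(F_k)|\le QN_k$ and $\Vert F_k\Vert_{\ell_4}^4\le Q/N_k$ for all $k$;
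\item $\max_k|F_1+\dots+F_k|>M$ outside a set of measure at most $\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
We distinguish two cases.
\begin{enumerate}[leftmargin=4em]
\item[Case 1.] $\Gamma$ has bounded exponent. Then it is a direct sum of cyclic groups, so for some prime $p$ it contains $\ZZ_p^n$ for all $n$. Hence every $\ZZ_p^n$ is a quotient of $\KK$.
\item[Case 2.] $\Gamma$ has an element of infinite order, or elements of arbitrarily large order.
\end{enumerate}
Apply Lemma~\ref{lem:tree} to $M+1$ and $\epsilon/3$. In Case 1 we take $H=\ZZ_p^D$, and in Case 2 we take a product of $D$ groups of distinct prime orders. This gives $K=|H|$, $P$ and $\chi_1,\dots,\chi_K$. Let $c=p$ in Case 1 and $c=2^K$ in Case 2. Fix an integer $B\ge3K^2/\epsilon$, and put $Q=\max\big(2Bc^K,(3K)^{K^2}\big)$.

\emph{Step 1: construction on a finite group.} Put $\nu_j=(N_1\cdots N_K)^{1/(K-1)}/N_j$. Then
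\[
\prod_{j\ne k}\nu_j=N_k,\qquad \nu_j\ge N_1^{\frac{K}{K-1}-1-\frac1K}=N_1^{\frac1{K(K-1)}}>K .
\]
Choose finite abelian groups $Y_j$ with $\nu_j\le|Y_j|\le c\nu_j$, as follows. In Case 1 they are powers of $\ZZ_p$. In Case 2 they have distinct prime orders, which is possible because $(\nu_j,2^K\nu_j]$ contains at least $K$ primes, by Bertrand's postulate. These primes exceed $|H|$. So the group
\[
Z=H\times Y_1\times\dots\times Y_K
\]
is a power of $\ZZ_p$ in Case 1, and is cyclic in Case 2.

Let $\theta_j:Y_j\to H$ be given by Lemma~\ref{lem:random}, and define on $Z$
\[
\phi_k(z,y_1,\dots,y_K)=\widehat P(\chi_k)\,\chi_k(z)\prod_{j\ne k}(\chi_k\overline{\chi_j})\big(\theta_j(y_j)\big).
\]
This is a tensor product that does not involve $y_k$, and $|\widehat P(\chi_k)|\le1$. Hence
\begin{equation}\label{eq:phi}
|\spec(\phi_k)|\le\prod_{j\ne k}|Y_j|\le c^KN_k,\qquad
\Vert\phi_k\Vert_{\ell_4}^4\le\prod_{j\ne k}\frac{3K}{|Y_j|}\le\frac{(3K)^K}{N_k}.
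\end{equation}
On the other hand, the missing factor with $j=k$ equals $1$. So, writing $H$ additively,
\[
\phi_k=\omega\cdot\widehat P(\chi_k)\,\chi_k\Big(z+\sum_{j=1}^K\theta_j(y_j)\Big),\qquad\text{where}\quad
\omega=\prod_{j=1}^K\overline{\chi_j(\theta_j(y_j))}.
\]
The function $\omega$ is unimodular and independent of $k$, and $z+\sum_j\theta_j(y_j)$ is uniformly distributed on $H$. Thus $|\phi_1+\dots+\phi_K|\le1$, and $\max_k|\phi_1+\dots+\phi_k|\ge M+1$ outside a set of measure at most $\epsilon/3$.

In Case 1 we finish by composing the $\phi_k$ with a continuous homomorphism of $\KK$ onto $Z$. This preserves both distributions and coefficients.

\emph{Step 2: passage to $\TT$ in Case 2.} Identify $Z$ with $\ZZ_m$ and put $\widetilde\phi_k(x)=\phi_k(\lfloor mx\rfloor)$ for $x\in[0,1)$. These step functions have the same joint distribution as the $\phi_k$. The $n$-th Fourier coefficient of $\widetilde\phi_k$ is
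\[
\widehat{\phi_k}(n\bmod m)\,\kappa(n/m),\qquad\text{where}\quad\kappa(s)=\int_0^1e^{-2\pi isx}\,dx .
\]
We have $|\kappa(s)|\le\min(1,1/(\pi|s|))$, and $\sum_{l\in\ZZ}|\kappa(s+l)|^2=1$ by Parseval's identity.

Let $\psi_k$ be the Fej\'er mean of $\widetilde\phi_k$ with multiplier $(1-|n|/(Bm))^+$. Then
\begin{equation}\label{eq:psi}
|\spec(\psi_k)|\le2B|\spec(\phi_k)|,\qquad\Vert\psi_k\Vert_{\ell_4}\le\Vert\phi_k\Vert_{\ell_4},\qquad\Vert\psi_1+\dots+\psi_K\Vert_\infty\le1,
\end{equation}
the last inequality because the Fej\'er kernel is positive. Moreover, since $\Vert\phi_k\Vert_2\le1$,
\[
\Vert\psi_k-\widetilde\phi_k\Vert_2^2\le\sup_{s\in\RR}\sum_{l\in\ZZ}\frac1{\pi^2}\min\big(B^{-2},|s+l|^{-2}\big)\le\frac{7}{\pi^2B}\le\frac1B .
\]
So $\sum_k|\psi_k-\widetilde\phi_k|<1$ outside a set of measure at most $K^2/B\le\epsilon/3$. Therefore the open set
\[
U=\Big\{x\in\TT:\max_k|\psi_1(x)+\dots+\psi_k(x)|>M\Big\}
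\]
has measure at least $1-2\epsilon/3$.

\emph{Step 3: passage to $\KK$ in Case 2.} Let $\gamma\in\Gamma$ have order $q\in(2Bm,\infty]$. Regard it as a homomorphism into $\TT$, and put $F_k=\psi_k\circ\gamma$. The characters $e_n\circ\gamma$ with $|n|<Bm$ are distinct, so (a) and (b) follow from \eqref{eq:phi} and \eqref{eq:psi}. The image of $\mu$ under $\gamma$ is Lebesgue measure if $q=\infty$, and is the uniform measure on the subgroup of order $q$ otherwise. Since $U$ is open, $\mu(\gamma^{-1}(U))\ge1-\epsilon$ when $q$ is large enough. This is (c).
\end{proof}

\begin{thm}\label{thm:div}
Let $\mathcal A$ be a nonempty countable family of crowded methods. There is $f\in C(\KK)$ such that, for every greedy ordering, every $A\in\mathcal A$ and every thresholding rule,
\[
\limsup_{i\to\infty}|A_i(f)|=\infty\qquad\text{and}\qquad\limsup_{\lambda\to0}|T_\lambda(f)|=\infty\qquad\text{almost everywhere}.
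\]
\end{thm}

\begin{proof}
List $\mathcal A$ as $(A^{(s)})_{s\in\NN}$, with each method repeated infinitely often. We construct polynomials $f_s$ with $\Vert f_s\Vert_\infty\le2^{-s}$ by induction.

At stage $s$, write $A=A^{(s)}$. Let $K$ and $Q$ be given by Proposition~\ref{prop:blocks} for $M=s2^s$ and $\epsilon=2^{-s}$, and put
\[
\delta_s=\frac{2^{-s}}{K(3\Vert A\Vert+4)},\qquad c=\frac{2KQ}{\delta_s^2}.
\]
Let $R\ge\max(s,c^2)$ be a large integer. Take $2K^2$ $\delta_s$-windows as in Definition~\ref{def:crowded}. Their left endpoints lie in an interval $[a,a^2]$ with $a\ge R$. So at least $K$ of these endpoints lie in one of the intervals $[a^{1+l/(2K)},a^{1+(l+1)/(2K)}]$, $0\le l<2K$. We obtain $\delta_s$-windows $[a_1,b_1],\dots,[a_K,b_K]$ with
\[
a_1\ge R,\qquad a_{k+1}\ge Rb_k,\qquad a_K\le a_1^{1+1/(2K)}.
\]
As $a_1\ge c^2$, the numbers $N_k=a_k/c$ satisfy the hypothesis of Proposition~\ref{prop:blocks}. Let $F_1,\dots,F_K$ be the resulting polynomials, and put
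\[
f_s=2^{-s}(F_1+\dots+F_K),\qquad u_{s,k}=f_1+\dots+f_{s-1}+2^{-s}(F_1+\dots+F_k).
\]
By property (b),
\[
|\spec(F_1+\dots+F_k)|\le\tfrac12\delta_s^2a_k,\qquad
\Vert F_{k}+\dots+F_K\Vert_{\ell_4}\le K(cQ/a_k)^{1/4}.
\]
Hence, if $R$ is large enough, the following hold:
\begin{enumerate}[\rm (i)]
\item $|\spec(u_{s,k})|\le\delta_s^2a_k$ for $1\le k\le K$;
\item $\Vert F_{k+1}+\dots+F_K\Vert_{\ell_4}\le\delta_sb_k^{-1/4}$ for $1\le k<K$;
\item $\Vert F_1+\dots+F_K\Vert_{\ell_4}\le\delta_{s'}b^{-1/4}$ whenever $b$ is the right endpoint of a window used at a stage $s'<s$.
\end{enumerate}
This completes stage $s$. The function $f=\sum_sf_s$ is continuous, and $\Vert f\Vert_\infty\le1$.

Fix $s$ and keep the notation of that stage. By (ii), and by (iii) for the later stages,
\[
\Vert f-u_{s,k}\Vert_{\ell_4}\le\sum_{s''\ge s}2^{-s''}\delta_sb_k^{-1/4}\le\delta_sb_k^{-1/4}.
\]
In view of (i), Lemma~\ref{lem:plateau} gives $\Vert G_m(f)-u_{s,k}\Vert_2\le3\delta_s$ for all $m\in[a_k,b_k]$. In particular, $\Vert u_{s,k}\Vert_2\le4$. Let $i_k$ be a row for which \eqref{eq:window} holds with the window $[a_k,b_k]$ and with $\delta=\delta_s$. Since $\Vert G_m(f)\Vert_2\le1$ for all $m$,
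\[
\Vert A_{i_k}(f)-u_{s,k}\Vert_2\le(3\Vert A\Vert+4)\delta_s=2^{-s}/K .
\]
So $\sum_k|A_{i_k}(f)-u_{s,k}|\le1$ outside a set of measure at most $4^{-s}$. By property (c), $\max_k|u_{s,k}|>s-1$ outside a set of measure at most $2^{-s}$.

By the Borel--Cantelli lemma, at almost every point we have $\sup_i|A^{(s)}_i(f)|>s-2$ for all large $s$. Each method occurs infinitely often, and each of its means is finite almost everywhere. The first assertion follows.

For the second assertion, let $\lambda_k=b_k^{-1/2}\le s^{-1/2}$. Lemma~\ref{lem:plateau} gives $\Vert T_{\lambda_k}(f)-u_{s,k}\Vert_2\le4\delta_s\le2^{-s}/K$, and the same argument applies.
\end{proof}

For hard thresholding, Theorem~\ref{thm:div} recovers the divergence theorems of \cite{K99,N}. Together with Remark~\ref{rem:crowded}, it gives the following.

\begin{cor}\label{cor:classical}
On every infinite compact abelian group there is a continuous function for which the Ces\`aro, de la Vall\'ee-Poussin and Abel means of the greedy sums, and the soft thresholding sums, are all unbounded almost everywhere.
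\end{cor}

\begin{cor}\label{cor:gaps}
Let $\bn$ be a lacunary sequence. Each of the following conditions implies the next one:
\begin{enumerate}[\rm (i)]
\item $\sup_N|\bn\cap[N,2^N)|<\infty$;
\item $G_{n_k}(f)\to f$ almost everywhere for every $f\in L_2(\KK)$;
\item $G_{n_k}(f)$ is bounded on a set of positive measure for every $f\in C(\KK)$;
\item $\sup_N|\bn\cap[N,N^2]|<\infty$.
\end{enumerate}
\end{cor}

\section{Summability in \texorpdfstring{$L_p$}{Lp} for \texorpdfstring{$p\neq2$}{p not 2}}\label{Lp}

In this section $\KK=\TT$ and $A$ is a row-finite regular method. For a fixed row $i$, put $\beta_j=\sum_{m\ge j}\alpha_{i,m}$, so that
\[
A_i(f)=\sum_j\beta_j\widehat f(\gamma_j)\gamma_j,\qquad|\beta_j|\le\Vert A\Vert .
\]
The known counterexamples for the greedy sums compare Dirichlet kernels with Rudin--Shapiro polynomials \cite{T,O}. They gain a power of the degree, and the next lemma shows that averaging can only cost a power of its logarithm.

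\begin{lemma}\label{lem:drop}
Given integers $a\ge0$ and $\ell_0\ge3$, there are a row $i$ and an integer $\ell\ge\ell_0$ such that, with $N=2^\ell$ and $d_j=\beta_{a+j}-\beta_{a+N+j}$,
\[
\sum_{j=1}^N|d_j|\ge N/\ell^2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma_\ell$ be the average of $\beta_{a+1},\dots,\beta_{a+2^\ell}$. By regularity, we can choose $i$ so that $\sigma_{\ell_0}>1/2$. Since the row is finite, $\sigma_\ell\to0$. As $\sum_{\ell\ge3}\ell^{-2}<1/2$, there is $\ell\ge\ell_0$ with $\sigma_\ell-\sigma_{\ell+1}\ge\ell^{-2}$. This difference equals $(2N)^{-1}\sum_{j\le N}d_j$.
\end{proof}

\begin{thm}\label{thm:Lp}
Let $A$ be a row-finite regular method.
\begin{enumerate}[\rm (i)]
\item There are $f\in\bigcap_{p<2}L_p(\TT)$ and a greedy ordering for which $(A_i(f))_i$ is unbounded in measure.
\item There are $f\in C(\TT)$ and a greedy ordering for which $\sup_i\Vert A_i(f)\Vert_p=\infty$ for every $p>2$.
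\end{enumerate}
\end{thm}

\begin{proof}
We use the standard estimate
\begin{equation}\label{eq:dirichlet}
\Vert e_1+\dots+e_N\Vert_q\le C_qN^{1-1/q},\qquad 1<q<\infty .
\end{equation}
In both parts, $f=\sum_sf_s$, where the $f_s$ are polynomials with disjoint spectra. All the nonzero coefficients of $f_s$ have the same modulus $\lambda_s$, and $(\lambda_s)$ decreases. The greedy ordering lists $\spec(f_1),\spec(f_2),\dots$ in turn.

At stage $s$, let $a$ be the number of characters already listed. Apply Lemma~\ref{lem:drop}, with $\ell_0$ large, to get $i=i_s$, $\ell=\ell_s>\ell_{s-1}$, $N$ and $(d_j)$. Put
\[
f_s=\lambda_s\sum_{j=1}^N\rho_j\,(e_{n+2j}-e_{n+2j+1}),
\]
where $n$ exceeds all the previous frequencies, $\rho_j=\pm1$, and
\[
\lambda_s=\ell^3N^{-1/2}\quad\text{in (i)},\qquad\lambda_s=\ell^{-2}N^{-1/2}\quad\text{in (ii)}.
\]
Taking $\ell_0$ large makes $\lambda_s$ as small as we wish. Since the rows are finite, we can thus ensure that the blocks after $f_s$ contribute at most $1$ to $A_{i_s}(f)$ at every point.

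Given signs $\varepsilon_1,\dots,\varepsilon_N$, place $e_{n+2j}$ and $e_{n+2j+1}$ in the positions $a+j$ and $a+N+j$. We do so in this order if $\varepsilon_j=1$, and in the opposite order otherwise. The contribution of $f_1,\dots,f_s$ to $A_{i_s}(f)$ is then $X+Y_\varepsilon$, where $X$ does not depend on $\varepsilon$ and
\[
Y_\varepsilon=\frac{\lambda_s}2\,e_n(1+e_1)\sum_{j=1}^N\varepsilon_j\rho_jd_je_{2j}.
\]
Note that $|X+Y_\varepsilon|+|X+Y_{-\varepsilon}|\ge2|Y_\varepsilon|$.

(i) Take $\rho_j=1$. By \eqref{eq:dirichlet}, $\Vert f_s\Vert_p\le2C_p\,\ell_s^3\,2^{\ell_s(1/2-1/p)}$, so $\sum_sf_s$ converges in $L_p$ for $1<p<2$. By the Cauchy--Schwarz inequality, $\Vert d\Vert:=(\sum_jd_j^2)^{1/2}\ge N^{1/2}/\ell^2$.

Choose $\varepsilon$ at random. For each $x$, the sum $\sum_j\varepsilon_jd_je_{2j}(x)$ has second moment $\Vert d\Vert^2$ and fourth moment at most $3\Vert d\Vert^4$. By the Paley--Zygmund inequality, its modulus is at least $\Vert d\Vert/2$ with probability at least $3/16$. Also, $|1+e_1|\ge1$ on a set of measure $2/3$. By Fubini's theorem, there is $\varepsilon$ such that $|Y_\varepsilon|\ge\ell/4$ on a set of measure at least $1/8$. Replacing $\varepsilon$ with $-\varepsilon$ if necessary, we get $|A_{i_s}(f)|\ge\ell_s/4-1$ on a set of measure at least $1/16$.

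(ii) Let $(\rho_j)$ be the Rudin--Shapiro signs, which satisfy $\Vert\sum_{j\le N}\rho_je_j\Vert_\infty\le\sqrt{2N}$. Then $\Vert f_s\Vert_\infty\le2\sqrt2\,\ell_s^{-2}$, so $f$ is continuous. Choose $\varepsilon$ with $\varepsilon_j\rho_jd_j=|d_j|$. Then $|Y_\varepsilon(0)|\ge N^{1/2}\ell^{-4}$.

The spectrum of $Y_\varepsilon$ lies in an interval of $2N$ integers. Let $p=2+1/s$. By H\"older's inequality and \eqref{eq:dirichlet}, $|Y_\varepsilon(0)|\le C_{p'}(2N)^{1/p}\Vert Y_\varepsilon\Vert_p$, where $p'$ is the conjugate exponent. So $\Vert Y_\varepsilon\Vert_p\ge s$ if $\ell_0$ is large enough. Replacing $\varepsilon$ with $-\varepsilon$ if necessary, we get $\Vert A_{i_s}(f)\Vert_{2+1/s}\ge s-1$.
\end{proof}

\begin{remark}
The ties in Theorem~\ref{thm:Lp} can be removed. Multiply the $j$-th coefficient of $f$ by $1+\epsilon_j$, where $(\epsilon_j)$ is positive, strictly decreasing and summable. The greedy ordering becomes unique, and the means change by uniformly bounded functions.
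\end{remark}

Combining Theorems~\ref{thm:main} and~\ref{thm:Lp}, we obtain the complete list of exponents for which summability is possible on the circle.

\begin{cor}
Let $1\le p\le\infty$, with $C(\TT)$ in place of $L_\infty(\TT)$.
\begin{enumerate}[\rm (i)]
\item There is a row-finite regular method $A$ such that $A_i(f)\to f$ almost everywhere for all $f\in L_p(\TT)$ if and only if $p\ge2$.
\item There is a row-finite regular method $A$ such that $A_i(f)\to f$ in norm for all $f\in L_p(\TT)$ if and only if $p=2$.
\end{enumerate}
\end{cor}

\section{Open questions}\label{open}

By Corollary~\ref{cor:gaps}, a lacunary sequence along which the TGA converges almost everywhere on $L_2$ must grow at least doubly exponentially, and growth like a tower of exponentials is enough. We do not know where the exact threshold lies.

\medskip
\textbf{Question 1.} Let $n_k=2^{2^k}$. Does $G_{n_k}(f)$ converge almost everywhere for every $f\in L_2(\TT)$?

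\medskip
By the proof of Theorem~\ref{thm:fejer}, a positive answer would show that the logarithmic means, with weights $w_m=1/m$, sum the TGA almost everywhere. The tower comes from the exponential loss in Lemma~\ref{lem:bernstein}. That lemma does not use the fact that our polynomials are bounded in $L_2$, which suggests the following problem.

\medskip
\textbf{Question 2.} Given $\epsilon>0$, is there $C>0$ with the following property? For all $R\ge2$ and every real-valued polynomial $u$ with $\Vert u\Vert_2\le1$ and $\Vert u\Vert_{\ell_1}\le R$, there is a polynomial $v$ with $\Vert\,|u|-v\Vert_2\le\epsilon$ and $\Vert v\Vert_{\ell_1}\le R^C$.

\end{document}
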